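\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\newcommand{\Types}{\mathcal T}
\newcommand{\Inc}{\mathcal W}

\begin{document}

\title{\bfseries The Edgeworth Conjecture with Diverse Consumers:\\ Bounded Coalitions and Exponential Core Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rate of core convergence in smooth exchange economies whose consumers have random, dispersed characteristics. Any economy with smooth preferences becomes one of these when its endowments are slightly perturbed. With $n$ consumers and $\ell$ goods, the distance between the core and the Walrasian allocations is $2^{-n/(\ell-1)}$, up to a factor polynomial in $n$. The classical rate is $1/n$. More generally, if only coalitions of size at most $\kappa$ can block, and there are $M$ such coalitions, the distance is $M^{-1/(\ell-1)}$ up to a polynomial factor. In particular, the Edgeworth conjecture holds with coalitions of a bounded size that depends neither on the population nor on the desired accuracy.
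\end{abstract}

\section{Introduction}

We prove a \emph{sharp core convergence theorem} for economies in which no two consumers are exactly alike. The Edgeworth conjecture says that, in a large economy, every allocation that survives recontracting by coalitions is nearly competitive. It is the standard argument for assuming that agents take prices as given. The force of that argument depends on two quantities: how large the economy has to be, and how large the recontracting coalitions have to be. We show that, once consumers are diverse, both requirements grow far more slowly with the desired accuracy than earlier results suggest.

The conjecture was proved by Debreu and Scarf \cite{DS} for replica economies, and by Aumann \cite{Aumann64} for a continuum of agents. Debreu \cite{Debreu75} then showed that, along replicas of a smooth and regular economy, core allocations lie within $O(1/n)$ of Walrasian allocations, where $n$ is the number of consumers. Grodal \cite{Grodal} and Cheng \cite{Cheng} extended this beyond replicas, and $1/n$ has since been regarded as the normal rate. Anderson \cite{Anderson87} showed that a suitable choice of prices brings the average budgetary error down to order $1/n^2$. Without smoothness or regularity, convergence can be arbitrarily slow \cite{Shapley,Aumann79}. See \cite{Anderson92} for a survey.

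A second line of work limits the size of coalitions. The $\kappa$-core consists of the allocations that no coalition with at most $\kappa$ members can block. Mas-Colell \cite{MasColell} showed that its average budgetary error is $O(1/\kappa)$. Hammond, Kaneko and Wooders \cite{HKW} obtained exact equivalence in a continuum, using coalitions of finite but unbounded size.

Our starting point is the paper of Barman and Echenique \cite{BE}, who ask for a guarantee for \emph{each} consumer. In replicas of an economy with $h$ types, $\ell$ goods and strongly concave utilities, they show that $\kappa=O(h^2\ell/\ep^2)$ makes every $\kappa$-core allocation $\ep$-Walrasian. In all of these results, the coalitions must grow without bound if the error is to vanish. For replicas this is unavoidable in general. Once there are $\kappa$ copies of each type, further copies create no new kind of coalition, and the $\kappa$-core stops shrinking.

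We show that these rates, and the need for growing coalitions, disappear under an arbitrarily small amount of individual noise. Take any smooth economy, a replica economy if one wishes, and perturb the endowments independently by a small fixed amount, as in smoothed analysis \cite{ST}. Then the core converges exponentially fast, and the $\kappa$-core converges for a fixed $\kappa$. Heterogeneity is a cost in the bound of \cite{BE}; here it is what makes small coalitions effective.

Idiosyncratic randomness is known to shrink the core of assignment markets, at a polynomial rate \cite{KSS}. For exchange economies with divisible goods, we know of no earlier general result that gives a superpolynomial rate, or convergence with coalitions of bounded size.

\subsection{Informal statement of our results}

Let $M$ be the number of coalitions of size at most $\kappa$. Theorem~\ref{thm:main} says that, with high probability and for all $\kappa$ at once,
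\[
\text{the distance between the $\kappa$-core and the Walrasian allocations is } M^{-1/(\ell-1)},
\]
and that the worst $\kappa$-core allocation is $\ep$-Walrasian for $\ep=M^{-2/(\ell-1)}$. Both statements are upper and lower bounds, tight up to a polynomial in $n$ whose degree does not depend on $\kappa$. The guarantees hold for every consumer. We assume neither uniqueness nor regularity of equilibrium, and consumers need not be identically distributed.

Thus the accuracy of the Edgeworth conjecture is governed by the \emph{number} of coalitions that may form. The reason is as follows. Coalitions of consumers who are poorly treated would like to leave and trade among themselves. Leaving is costly to the extent that their competitive net trades fail to cancel. These sums of net trades are $M$ points in a space of dimension $\ell-1$. In a replica economy the points take few distinct values. With dispersion, some of them come within about $M^{-1/(\ell-1)}$ of the origin, and the corresponding coalitions can leave almost for free.

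That some subset of random vectors has an exponentially small sum is familiar from number partitioning \cite{KKLO,BCP,Costello}. For us this is not enough. The allocation is chosen after the consumers are known, so it can reward the members of any particular balanced coalition. It also determines the prices at which net trades are evaluated. Our key lemma (Lemma~\ref{lem:balance}) produces a \emph{lottery} over nearly self-sufficient coalitions. Each of them contains a prescribed small set of consumers, and everyone else is included with almost equal probability. No allocation can reward all of these coalitions at the expense of the prescribed set.

Several ingredients are borrowed. We use Anderson's gap-minimizing prices \cite{Anderson87}, and start from Mas-Colell's bound \cite{MasColell}. Rounding a fractional solution and repairing it with a random subset sum is a technique from random integer programming \cite{DF}. The Fourier analysis uses the Erd\H os--R\'enyi representation of sampling without replacement \cite{ER}.

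The theorem has two limitations. It requires smoother utilities than \cite{BE}, and it does not cover exact replicas. It is also asymptotic in $n$: the constants depend on the number of goods, the family of preferences and the amount of dispersion, and we do not estimate them.

\section{Notation and Preliminaries}\label{sec:prelim}

\noindent{\bf Notational conventions.}
There are $\ell\ge2$ goods, and $d\coloneqq\ell-1$. We write $\Delta$ for the unit simplex in $\R^\ell$ and $\Delta^\circ$ for its relative interior. Derivatives and volumes in $\Delta$ are taken within its $d$-dimensional affine hull. The norm is Euclidean, $\one$ is the all-ones vector, and $x\gg y$ means strict inequality in every coordinate. For a number $t$, let $t^\pm\coloneqq\max\{\pm t,0\}$. For numbers $t_i$ and vectors $z_i$, let $t(S)\coloneqq\sum_{i\in S}t_i$ and $z_S\coloneqq\sum_{i\in S}z_i$.

\medskip\noindent{\bf Exchange economies.}
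Fix a compact metric space $\Types$ of types. Type $\tau$ has a utility function $u_\tau:\R^\ell_+\to\R$ and an endowment $\omega_\tau\gg\zero$ that is continuous in $\tau$. Let $\bar\omega$ be the largest coordinate of any endowment. An economy assigns a type to each consumer in $N=\{1,\dots,n\}$; we write $(u_i,\omega_i)$ for the characteristics of consumer $i$. Preferences are smooth, in the following sense.

\begin{itemize}
\item[(A1)] The utility $u_\tau(x)$ is continuous in $(\tau,x)$, and concave and nondecreasing in $x$. If $u_\tau(x)>u_\tau(\zero)$, then increasing any coordinate of $x$ strictly increases utility. On strictly positive bundles, the derivatives in $x$ up to order three exist and are continuous in $(\tau,x)$, the gradient is strictly positive, and the Hessian is negative definite. At any $p\in\Delta^\circ$ and income $w>0$, every utility-maximizing bundle is strictly positive.
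\end{itemize}

CES and Cobb--Douglas examples are given in Appendix~\ref{app:example}. Under (A1) the demand $\xi_\tau(p,w)$ is unique and continuous in $(\tau,p,w)$. By the implicit function theorem it is twice differentiable in $(p,w)$, with jointly continuous derivatives. Write $\xi_i(p)\coloneqq\xi_i(p,p\cdot\omega_i)$. The \emph{net trade} $z_i(p)\in\R^d$ consists of the first $d$ coordinates of $\xi_i(p)-\omega_i$; the budget identity determines the last coordinate. Aggregate excess demand is $Z(p)\coloneqq z_N(p)$.

\medskip\noindent{\bf Dispersed economies.}
The types of consumers $1,2,\dots$ are drawn independently, from distributions that may differ across consumers, and the economy consists of the first $n$ of them. We require the following.

\begin{itemize}
\item[(A2)] For each compact subset of $\Delta^\circ$ there are $B,\beta>0$ such that $|\E\, e^{\ii\theta\cdot z_i(p)}|\le B\|\theta\|^{-\beta}$ for all $i$, all $p$ in that subset, and all nonzero $\theta\in\R^d$.
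\end{itemize}

For example, (A2) holds if utilities and central endowments are chosen arbitrarily, and each actual endowment is uniform in a ball of small fixed radius around its center (Proposition~\ref{prop:example}).

\medskip\noindent{\bf Core.}
An \emph{allocation} is a list $x=(x_i)_{i\in N}$ of nonnegative bundles with $\sum_ix_i=\sum_i\omega_i$. A \emph{coalition} is a nonempty set $S\subseteq N$. It \emph{blocks} $x$ if it can divide $\sum_{i\in S}\omega_i$ among its members so that each is strictly better off than under $x$. It is enough to find bundles $y_i$ with $u_i(y_i)\ge u_i(x_i)$ and $\sum_{i\in S}y_i\ll\sum_{i\in S}\omega_i$, because the surplus can be shared.

The \emph{$\kappa$-core} is the set of allocations that no coalition of size at most $\kappa$ blocks, and the core is the $n$-core. Every $\kappa$-core allocation is \emph{individually rational}: $u_i(x_i)\ge u_i(\omega_i)$ for all $i$. The number of coalitions that may block is
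\[
M_\kappa\coloneqq\sum_{s=1}^{\kappa}\binom ns .
\]

\noindent{\bf Equilibrium and approximate equilibrium.}
An allocation $x$ is \emph{Walrasian} if, for some $p\in\Delta$, each $x_i$ maximizes $u_i$ subject to $p\cdot x_i\le p\cdot\omega_i$. Walrasian allocations exist \cite{AD} and belong to the core. Following \cite{BE}, with every consumer counted as a separate type, we call $x$ \emph{$\ep$-Walrasian} if there is $p\in\Delta$ such that, for every $i$,
\begin{itemize}
\item[(i)] $|p\cdot x_i-p\cdot\omega_i|\le\ep$, and
\item[(ii)] $u_i(y)>u_i(x_i)$ implies $p\cdot y>p\cdot\omega_i-\ep/n$.
\end{itemize}
We measure the departure of $x$ from competition in money and in goods:
\[
\ep(x)\coloneqq\inf\{\ep>0: x\text{ is $\ep$-Walrasian}\},\qquad
\rho(x)\coloneqq\inf_{x^*\text{ Walrasian}}\ \sum_{i\in N}\|x_i-x_i^*\|.
\]
Let $\ep_\kappa$ and $\rho_\kappa$ be the suprema of these quantities over the $\kappa$-core. Thus $\rho_\kappa$ is the Hausdorff distance between the $\kappa$-core and the set of Walrasian allocations.

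\medskip\noindent{\bf Constants.}
The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $\ell$, the type space, and the constants in (A2). We always take $n$ sufficiently large in terms of these data. \emph{With high probability} means with probability $1-O(n^{-3})$.

\section{A Sharp Core Convergence Theorem}\label{sec:main}

The classical results bound the distance from each consumer's core bundle to her Walrasian bundle by $O(1/n)$, and they allow all coalitions to block. The next theorem gives the rate for dispersed economies and every limit on coalition size.

\begin{theorem}[Main Result]\label{thm:main}
Assume \textup{(A1)} and \textup{(A2)}. There is a constant $C$ such that, for all sufficiently large $n$, with probability at least $1-n^{-2}$, the following inequalities hold simultaneously for all $1\le\kappa\le n$:
\begin{align*}
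n^{-C}M_\kappa^{-1/(\ell-1)}\ \le\ \rho_\kappa\ &\le\ n^{C}M_\kappa^{-1/(\ell-1)},\\
n^{-C}M_\kappa^{-2/(\ell-1)}\ \le\ \ep_\kappa\ &\le\ n^{C}M_\kappa^{-2/(\ell-1)}.
\end{align*}
\end{theorem}

\begin{corollary}\label{cor:main}
Under \textup{(A1)} and \textup{(A2)} there is a constant $\kappa^*$ such that the following hold almost surely as $n\to\infty$.
\begin{itemize}
\item[(a)] The distance between the core and the Walrasian allocations is $2^{-n/(\ell-1)+O(\log n)}$.
\item[(b)] For each fixed $\kappa>\kappa^*$, eventually $\rho_\kappa\le n^{-(\kappa-\kappa^*)/(\ell-1)}$. In particular, the $\kappa$-core converges to the Walrasian allocations.
\item[(c)] Suppose that $\log(1/\ep)/\log n\to\infty$ and $\log(1/\ep)=n^{o(1)}$. The least $\kappa$ for which every $\kappa$-core allocation is $\ep$-Walrasian is
\[
(1+o(1))\,\frac{\ell-1}{2}\cdot\frac{\log(1/\ep)}{\log n}.
\]
\end{itemize}
\end{corollary}

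\begin{proof}
By the Borel--Cantelli lemma, the inequalities of the theorem almost surely hold for all large $n$. For (a), use $M_n=2^n-1$. For (b) and (c), use $(n/\kappa)^\kappa\le M_\kappa\le n^\kappa$ and the fact that the $\kappa$-core shrinks as $\kappa$ grows.
\end{proof}

In this section we bound a monetary measure of the unfairness of a $\kappa$-core allocation, which we call its deficit. Sections~\ref{sec:deficit} and~\ref{sec:kcore} are deterministic, Section~\ref{sec:balance} contains the probabilistic argument, and Section~\ref{sec:upper} combines them. Section~\ref{sec:lower} converts the deficit into a distance and proves the lower bounds.

\subsection{Deficits}\label{sec:deficit}

Let $x$ be an individually rational allocation and $p\in\Delta$. Define
\[
e_i(p)\coloneqq\inf\{p\cdot y: u_i(y)\ge u_i(x_i)\},\qquad
t_i(p)\coloneqq e_i(p)-p\cdot\omega_i,\qquad
T(p)\coloneqq\sum_{i\in N}t_i(p)^- .
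\]
The number $t_i$ is the transfer that $x$ implicitly makes to consumer $i$, and $T$ is the \emph{deficit}. The function $T$ is convex and lower semicontinuous, so it attains a minimum $T^*(x)$ on $\Delta$. Since $0\le e_i\le p\cdot x_i$ and $x$ is an allocation, we have $t_i\ge-\bar\omega$ and
\begin{equation}\label{eq:basic}
t(N)\le0,\qquad \sum_it_i^+\le T,\qquad \sum_i(p\cdot x_i-e_i)\le T .
\end{equation}
In particular, the nonnegative numbers $g_i\coloneqq(p\cdot x_i-e_i)+|t_i|$ sum to at most $3T$.

The deficit controls the approximation error:
\begin{equation}\label{eq:eps}
T^*(x)\le\ep(x)\le nT^*(x).
\end{equation}
For the first inequality, apply condition (ii) to $y+s\one$, where $u_i(y)\ge u_i(x_i)$, and let $s\downarrow0$. This gives $t_i\ge-\ep/n$ for all $i$. For the second, take a minimizing $p$. The numbers $p\cdot(x_i-\omega_i)\ge-t_i^-$ sum to zero, so each is at most $T$ in absolute value. Both (i) and (ii) therefore hold for every $\ep>nT$.

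\begin{lemma}\label{lem:prices}
There is $c_0>0$, depending only on the type space, such that $T(p)\le c_0n$ implies $\min_jp_j\ge c_0$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of economies, individually rational allocations and prices along which $T(p)/n\to0$ and $\min_jp_j\to0$. Since $\sum_ig_i\le3T$ and $\sum_i\|x_i\|\le\ell\bar\omega n$, each economy has a consumer with $g_i\le9T/n$ and $\|x_i\|\le3\ell\bar\omega$. Pass to a subsequence along which her type, her bundle and the price converge to $(\tau,y,p)$.

Then $u_\tau(y)\ge u_\tau(\omega_\tau)>u_\tau(\zero)$, $\,p\cdot y=p\cdot\omega_\tau>0$, and $p_j=0$ for some $j$. Let $y'$ be obtained by adding a unit of good $j$ to $y$ and scaling the result by $1-s$. For small $s>0$ we have $u_\tau(y')>u_\tau(y)$. Far along the sequence, the chosen consumer's $e_i$ is therefore at most the cost of $y'$. Since $g_i\to0$, in the limit $p\cdot y\le p\cdot y'=(1-s)\,p\cdot y$, a contradiction.
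\end{proof}

From now on, let
\[
P\coloneqq\{p\in\Delta:\min_jp_j\ge c_0\},\qquad P'\coloneqq\{p\in\Delta:\min_jp_j\ge c_0/2\}.
\]
A Walrasian allocation has zero deficit at its equilibrium price. Hence all equilibrium prices lie in $P$, and they are exactly the zeros of $Z$.

By compactness there is $\underline w>0$ such that $p\cdot y\ge\underline w$ whenever $p\in P'$ and $u_\tau(y)\ge u_\tau(\omega_\tau)$. Let $\Inc\coloneqq[\underline w/2,\bar\omega+1]$. On $\Types\times P'\times\Inc$, demand stays in a compact set of strictly positive bundles, and its first two derivatives are bounded. In particular, each $z_i$ and its first two derivatives are bounded by $C$ on $P'$.

For $p\in P'$ the infimum defining $e_i$ is attained, and $e_i\ge\underline w$. No bundle costing at most $e_i$ is strictly better than $x_i$, since scaling it down slightly would contradict the definition of $e_i$. So the unique minimizer is $\xi_i(p,e_i)$, and consumer $i$ is indifferent between it and $x_i$.

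The following standard consequence of smoothness is proved in Appendix~\ref{app:curv}.

\begin{lemma}\label{lem:curv}
There are constants $c,C$ with the following property. Let $p\in P'$, $w\in\Inc$, $\xi=\xi_\tau(p,w)$ and $g=p\cdot y-w$.
\begin{itemize}
\item[(a)] If $u_\tau(y)\ge u_\tau(\xi)$, then $g\ge0$ and $\|y-\xi\|\le C(\sqrt g+g)$.
\item[(b)] If $\|y-\xi\|\le c$ and $g\ge C\|y-\xi\|^2$, then $y\gg\zero$ and $u_\tau(y)\ge u_\tau(\xi)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:demand}
If $x$ is individually rational and $p\in P'$, then $\|Z(p)\|\le\sum_i\|x_i-\xi_i(p)\|\le C\sqrt{nT(p)}$.
\end{lemma}

\begin{proof}
The first inequality holds because $x$ is an allocation. For the second, we claim that $\|x_i-\xi_i(p)\|\le C(\sqrt{g_i}+g_i)$. If $t_i\le1$, then $e_i\in\Inc$, and the claim follows from Lemma~\ref{lem:curv}(a) and $\|\xi_i(p,e_i)-\xi_i(p)\|\le C|t_i|$. If $t_i>1$, then $g_i>1$ and $\|x_i\|\le C\,p\cdot x_i\le C(\bar\omega+g_i)$, which again gives the claim. Now sum over $i$, using Cauchy--Schwarz, $\sum_ig_i\le3T$ and $T\le\bar\omega n$.
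\end{proof}

\subsection{Lemmas for $\kappa$-Core Allocations}\label{sec:kcore}

We use the following form of \emph{rounding}. Given a point of a cube $[0,1]^J$ and $s$ linear functionals, there is a point of the cube at which the functionals take the same values and at most $s$ coordinates are fractional. Any vertex of the polytope of points with those values will do.

Part (a) of the next lemma is Mas-Colell's bound \cite{MasColell}. Part (b) finds a small set of poorly treated consumers whose net trades roughly cancel. It is important that $R$ does not depend on $k$.

\begin{lemma}\label{lem:seed}
Let $x$ be in the $\kappa$-core, let $p$ minimize its deficit, and write $T=T(p)$.
\begin{itemize}
\item[(a)] $T\le(\ell+1)\bar\omega\, n/\kappa$.
\item[(b)] There is a constant $R$ such that, if $p\in P$, $1\le k\le n$ and $kT\le n$, then some set $D\subseteq\{i:t_i\le0\}$ satisfies
\[
|D|\le k+\ell+1,\qquad t(D)\le-kT/n,\qquad\|z_D(p)\|\le R .
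\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $K_i\coloneqq\{y-\omega_i:u_i(y)\ge u_i(x_i)\}$. The set
\[
\Gamma\coloneqq\Big\{\sum_i\lambda_ih_i:\ \lambda\in[0,1]^N,\ h_i\in K_i\Big\}
\]
is convex, and $\inf\tilde p\cdot\Gamma=-T(\tilde p)\le-T$ for every $\tilde p\in\Delta$. Suppose that $T>s>(\ell+1)\bar\omega n/\kappa$. By the separating hyperplane theorem, $\Gamma$ contains a point $\sum_i\lambda_ih_i\ll-s\one$.

Round $y=(\kappa/n)\lambda$, preserving $\sum_iy_ih_i$ and $\sum_iy_i$. Let $S$ be the set of coordinates equal to one. Then $|S|\le\kappa$. Since $h_i\ge-\bar\omega\one$,
\[
\sum_{i\in S}h_i\le\big(-s\kappa/n+(\ell+1)\bar\omega\big)\one\ll\zero .
\]
So $S$ is nonempty and blocks $x$, a contradiction.

(b) The minimizer defining $e_i$ is unique, so the concave function $t_i$ is differentiable at $p$. Its gradient is $h_i\coloneqq\xi_i(p,e_i)-\omega_i$. Since $p$ minimizes $T$ and lies in $\Delta^\circ$, there are weights $\lambda_i\in[0,1]$, equal to one if $t_i<0$ and zero if $t_i>0$, such that $\sum_i\lambda_ih_i$ is a multiple of $\one$. Multiplying by $p$ shows that the multiple is $-T$.

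For $t_i\le0$ we have $\|\xi_i(p,e_i)-\xi_i(p)\|\le C|t_i|$. Hence $\|\sum_i\lambda_iz_i(p)\|\le CT$. Round $y=(k/n)\lambda$ on the coordinates with $t_i\le0$, preserving $\sum_iy_iz_i(p)$, $\sum_iy_it_i$ and $\sum_iy_i$. These are $\ell+1$ functionals. Let $D$ be the support of the result. Then $|D|\le k+\ell+1$ and $t(D)\le\sum_iy_it_i=-kT/n$. Finally, $\|z_D(p)\|\le CkT/n+C(\ell+1)$, which is bounded because $kT\le n$.
\end{proof}

The next lemma says that a coalition blocks when its total transfer is negative and outweighs the \emph{square} of its trade imbalance. The numbers $a_i$ correct the transfers for income effects.

\begin{lemma}\label{lem:block}
There are constants $c,C$ with the following property. For every individually rational $x$ and every $p\in P$, there are numbers $a_i$ with
\begin{equation}\label{eq:premium}
a_i\le Ct_i^+-ct_i^-\qquad\text{and}\qquad|a_i-t_i|\le Ct_i^2
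\end{equation}
such that every coalition $S$ with $\|z_S(p)\|\le c$ and $a(S)<-C\|z_S(p)\|^2$ blocks $x$.
\end{lemma}

\begin{proof}
We first choose a large constant $C_1$, and then a small constant $t_0\le1/(2C_1)$. Let $|t|\le t_0$, and let $v\in\R^\ell$ satisfy $p\cdot v=0$ and $\|v\|\le t_0$. Consider the bundle
\[
y=\xi_i(p)+v+\big(t+C_1t^2+C_1\|v\|^2\big)\one .
\]
Its cost exceeds $p\cdot\omega_i+t$ by $C_1(t^2+\|v\|^2)$. Its distance from $\xi_i(p,p\cdot\omega_i+t)$ is at most $C(|t|+\|v\|)$, with $C$ independent of $C_1$. By Lemma~\ref{lem:curv}(b), for suitable $C_1$ and $t_0$, it is at least as good as $\xi_i(p,p\cdot\omega_i+t)$. We also take $t_0$ small enough that $\xi_i(p)+v\ge\zero$.

Since $e_i\le\bar\omega+t_i$ and $p\in P$, there is a constant $C_2$ such that $\xi_i(p,e_i)\le C_2t_i\one$ whenever $t_i>t_0$. Set
\[
a_i\coloneqq\begin{cases}-t_0/2&\text{if }t_i<-t_0,\\ t_i+C_1t_i^2&\text{if }|t_i|\le t_0,\\ C_2t_i&\text{if }t_i>t_0.\end{cases}
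\]
The bounds \eqref{eq:premium} hold because $t_i\ge-\bar\omega$ and $t_0$ is a constant. In all three cases, $\xi_i(p)+v+(a_i+C_1\|v\|^2)\one$ is at least as good as $x_i$. In the first case this follows by taking $t=-t_0$ and using monotonicity.

Given $S$, let $v=-\sum_{i\in S}(\xi_i(p)-\omega_i)$. Then $p\cdot v=0$ and $\|v\|\le C\|z_S(p)\|$. Give one member of $S$ the bundle above with this $v$, and give every other member $\xi_i(p)+a_i\one$. The total is $\sum_{i\in S}\omega_i+(a(S)+C_1\|v\|^2)\one$. Under the stated conditions it is strictly below the coalition's endowment.
\end{proof}

\subsection{Nearly Self-Sufficient Coalitions}\label{sec:balance}

Let $B,\beta$ be the constants of (A2) for $P'$, and put $\Lambda(\theta)\coloneqq\min\{1,B\|\theta\|^{-\beta}\}$. Fix an integer $s_0>d/\beta$, so that $\Lambda^{s_0}$ is integrable. By Fourier inversion, a sum of at least $s_0$ independent net trades has a bounded density. Thus, for fixed $p\in P'$, $y\in\R^d$ and $r>0$,
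\begin{equation}\label{eq:smallball}
\Pr\big[\|z_S(p)-y\|\le r\big]\le\begin{cases}Cr^d&\text{if }|S|\ge s_0,\\ Cr^{d/s_0}&\text{if }|S|\ge1.\end{cases}
\end{equation}
The second bound follows by applying the density bound to the sum of $s_0$ independent copies of $z_S(p)$.

The following lemma is the main step of the paper. Note that $A$ and $m_0$ do not depend on $k$.

\begin{lemma}\label{lem:balance}
For every $R$ there are constants $A$ and $m_0$ with the following property. For every $k$ there is a constant $C_k$ such that, with high probability, the following holds. Whenever
\[
p\in P,\qquad m_0\le m\le n/2,\qquad |D|\le k,\qquad\|z_D(p)\|\le R,\qquad\|Z(p)\|\le n/m,
\]
there is a lottery over $m$-element sets $S\subseteq N\setminus D$ such that
\begin{itemize}
\item[(a)] each $i\notin D$ belongs to $S$ with probability within $A/n$ of $m/(n-|D|)$, and
\item[(b)] every $S$ in the support satisfies
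\[
\|z_{D\cup S}(p)\|\le\min\Big\{n^{-2},\ \ n^{C_k}\tbinom nm^{-1/d}+n^{-2}\|Z(p)\|\Big\}.
\]
\end{itemize}
\end{lemma}

To prove it we count balanced sets with a smooth weight. Fix a smooth, even probability density $f$ supported in the unit ball of $\R^d$, and let $f_\delta(y)\coloneqq\delta^{-d}f(y/\delta)$. The characteristic function $\hat f$ is real, decays faster than any power, and satisfies $|\hat f|\le1$ and $\hat f(\theta)\ge1-\|\theta\|^2/2$.

Given a price $p$, a precision $\delta$, a set $Q\subseteq N$ and a size $j$, let $\chi(\theta)$ be the average of $e^{\ii\theta\cdot z_S(p)}$ over the $j$-element sets $S\subseteq Q$. Define
\[
F_{Q,j}(y)\coloneqq\binom{|Q|}{j}^{-1}\sum_{S\subseteq Q,\,|S|=j}f_\delta\big(y+z_S(p)\big)
=\frac1{(2\pi)^d}\int\hat f(\delta\theta)\,\chi(\theta)\,e^{\ii\theta\cdot y}\,d\theta .
\]
Write $F_{Q,j}=L_{Q,j}+U_{Q,j}$, where $L$ is the part of the integral with $\|\theta\|\le n^3$ and $U$ is the rest. Both parts are real.

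The low frequencies obey a local limit theorem, which we prove in Appendix~\ref{app:low}. It says that $L$ is large and nearly flat around the mean.

\begin{proposition}\label{prop:low}
For every $R'$ there are constants $j_0,c',C'>0$ such that, with high probability, the following hold for all $p\in P'$ and all $Q$ with $|Q|\ge n-\sqrt n$.
\begin{itemize}
\item[(a)] The empirical covariance matrix of $(z_i(p))_{i\in Q}$ has all eigenvalues at least $c'$.
\item[(b)] If $0<\delta\le1$, $\,j_0\le j\le n/2$ and $\|y+(j/|Q|)\,z_Q(p)\|\le R'$, then
\[
L_{Q,j}(y)\ge c'j^{-d/2}\qquad\text{and}\qquad\|\nabla L_{Q,j}(y)\|\le C'j^{-d/2-1}.
\]
\end{itemize}
\end{proposition}

The high frequencies are negligible as long as there are many more sets than $\delta^{-d}$.

\begin{proposition}\label{prop:high}
For every $K$ there is an integer $s_1$ with the following property. Fix $p\in P'$, $\delta>0$, $Q$ and $s_0+s_1\le j\le|Q|$, and let $y$ be independent of the types in $Q$. Then
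\[
\E\,|U_{Q,j}(y)|^2\le n^{-K}+Cn^{2s_1}\delta^{-d}\binom{|Q|}{j}^{-1}.
\]
\end{proposition}

\begin{proof}
Condition on $y$, and expand the square as an average over pairs of sets $S,S'$. Put $s=|S\setminus S'|$. By independence and (A2), the term of the pair is bounded in absolute value by
\[
\iint_{\|\theta\|,\|\theta'\|>n^3}|\hat f(\delta\theta)|\,|\hat f(\delta\theta')|\,\Lambda(\theta)^s\Lambda(\theta')^s\Lambda(\theta-\theta')^{j-s}\,d\theta\,d\theta' .
\]
If $s\ge s_1$, this is at most $(\int_{\|\theta\|>n^3}\Lambda^{s_1})^2$, which is at most $n^{-K}$ for a large enough constant $s_1$. If $s<s_1$, then $j-s\ge s_0$, and it is at most $\int|\hat f(\delta\theta)|\,d\theta\cdot\int\Lambda^{s_0}\le C\delta^{-d}$. For each $S$ there are at most $n^{2s_1}$ sets $S'$ with $s<s_1$.
\end{proof}

One difficulty remains. The price in Lemma~\ref{lem:balance} may depend on the types, and a net of prices fine enough for (b) can have exponentially many points. We deal with this by keeping $s_0$ consumers out of the coalition. Their randomness shows that, in expectation, only polynomially many points of the net come close to clearing the market.

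\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Consider a triple $(m,D,H)$, where $H\subseteq N\setminus D$ has $s_0$ elements. Let $Q=N\setminus(D\cup H)$ and $q=|Q|$. Call a pair $(\tilde p,\delta)\in P'\times(0,1]$ \emph{good} for the triple if, with net trades evaluated at $\tilde p$, all the numbers
\[
U_{Q,m}(z_D)\qquad\text{and}\qquad U_{Q\setminus\{i,i'\},\,m-1}(z_D+z_i)\quad(i,i'\in Q\text{ distinct})
\]
are at most $n^{-d-1}$ in absolute value.

\smallskip\noindent\emph{Step 1: a good pair gives a lottery.}
Suppose that $\|z_D(\tilde p)\|\le R+1$, that $\|Z(\tilde p)\|\le2n/m$, and that $(\tilde p,\delta)$ is good for $(m,D,H)$ for every $H$. The sum of net trades over $Q$, or over $Q\setminus\{i,i'\}$, has norm at most $2n/m+R+C$. Hence Proposition~\ref{prop:low}(b) applies at $y=z_D$, and along the segment from $z_D+z_i$ to $z_D+z_{i'}$, with an $R'$ that depends on $R$ but not on $k$. Take $m_0=j_0+1$. By goodness,
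\[
F_{Q,m}(z_D)\ge\tfrac12c'm^{-d/2},\qquad
|\tilde F(z_D+z_i)-\tilde F(z_D+z_{i'})|\le C''m^{-d/2-1},
\]
where $\tilde F\coloneqq F_{Q\setminus\{i,i'\},m-1}$ and $C''$ does not depend on $k$.

Draw an $m$-element set $S\subseteq Q$ with probability proportional to $f_\delta(z_D+z_S)$, and let $\alpha_i$ be the probability that $i\in S$. Sets containing both $i$ and $i'$ cancel in $\alpha_i-\alpha_{i'}$, so
\[
\alpha_i-\alpha_{i'}=\frac{\binom{q-2}{m-1}}{\binom qm}\cdot\frac{\tilde F(z_D+z_i)-\tilde F(z_D+z_{i'})}{F_{Q,m}(z_D)} .
\]
The ratio of binomial coefficients is at most $m/q\le2m/n$. Therefore $|\alpha_i-\alpha_{i'}|\le A/n$, with $A\coloneqq4C''/c'$. The $\alpha_i$ average to $m/q$, so each is within $A/n$ of $m/q$.

Now draw $H$ uniformly before drawing $S$. Each $i\notin D$ lies outside $H$ with probability $q/(n-|D|)$, so the resulting lottery satisfies (a). Every set in its support has $\|z_{D\cup S}(\tilde p)\|\le\delta$.

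It remains to attain each of the two bounds in (b). We may then use the lottery for whichever bound is smaller.

\smallskip\noindent\emph{Step 2: the first bound.}
Take $\tilde p=p$ and $\delta=n^{-2}$. Every $U$ is then bounded by $n^{2d}\int_{\|\theta\|>n}|\hat f|\le n^{-d-1}$, so this pair is always good.

\smallskip\noindent\emph{Step 3: the second bound.}
Let $K=k+s_0+6d+10$, take $s_1$ from Proposition~\ref{prop:high}, and define $C_k$ and $\delta_m$ by
\[
dC_k=K+2s_1+k+s_0+4,\qquad \delta_m=\tfrac12n^{C_k}\tbinom nm^{-1/d}.
\]
We need only consider $m$ with $\delta_m\le n^{-2}$, and $p$ with $\|Z(p)\|\le1$. Since $\binom nm\le n^m$, such an $m$ satisfies $m\ge dC_k>s_0+s_1$.

Each binomial coefficient $\binom qm$ or $\binom{q-2}{m-1}$ is at least $n^{-k-s_0-3}\binom nm$. For a fixed price $\tilde p$ and $\delta=\delta_m$, Proposition~\ref{prop:high} thus bounds the second moment of each relevant $U$ by $2n^{-K}$. By Markov's inequality, $(\tilde p,\delta_m)$ fails to be good for a given triple with probability at most $2n^{2d+4-K}$. This failure does not depend on the types in $H$. So, by \eqref{eq:smallball}, for every $r>0$,
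\begin{equation}\label{eq:joint}
\Pr\big[(\tilde p,\delta_m)\text{ is not good for the triple, and }\|Z(\tilde p)\|\le3n^4r\big]\le Cn^{6d+4-K}r^d .
\end{equation}
For each $r\in\{1,2^{-1},\dots,2^{-2n}\}$, fix an $r$-net of $P'$ with at most $Cr^{-d}$ points. There are at most $n^{k+s_0+2}$ triples. By a union bound, with high probability the event in \eqref{eq:joint} occurs for no $r$, no point of the $r$-net and no triple.

Now let $p,m,D$ be as in the lemma. Choose $r$ in our list with
\[
r\le n^{-4}\max\{\|Z(p)\|,\delta_m\}<2r ,
\]
which is possible because $\delta_m\ge2^{-n-1}$. Let $\tilde p$ be a point of the $r$-net within distance $r$ of $p$. Passing from $p$ to $\tilde p$ changes any sum of net trades by at most
\[
Cnr\le n^{-2}\max\{\|Z(p)\|,\delta_m\}\le n^{-2}.
\]
In particular $\|Z(\tilde p)\|\le3n^4r$, so $(\tilde p,\delta_m)$ is good for every $H$. The other hypotheses of Step 1 hold as well. The resulting lottery satisfies $\|z_{D\cup S}(p)\|\le2\delta_m+n^{-2}\|Z(p)\|$, as required.
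\end{proof}

\subsection{The Deficit of a $\kappa$-Core Allocation}\label{sec:upper}

\begin{proposition}\label{prop:upper}
With high probability, for every $\kappa$, every allocation $x$ in the $\kappa$-core satisfies $T^*(x)\le n^CM_\kappa^{-2/d}$.
\end{proposition}

\begin{proof}
We choose constants in the following order. Take $R$ from Lemma~\ref{lem:seed}, and then $A$ and $m_0$ from Lemma~\ref{lem:balance}. Next take an integer $k\ge6A+6$, large enough for \eqref{eq:first} below, and put $k'=k+\ell+1$. Finally take a large constant $\kappa_0\ge k'+m_0$. We work on the event that Lemma~\ref{lem:balance} holds for sets $D$ of size at most $k'$.

If $\kappa<\kappa_0$, the claim is trivial, since $M_\kappa\le n^{\kappa_0}$ and $T^*(x)\le\bar\omega n$. So let $\kappa\ge\kappa_0$, let $p$ minimize the deficit of $x$, and write $T=T(p)$. Lemma~\ref{lem:seed}(a) gives $T/n\le C/\kappa_0$. If $\kappa_0$ is large enough, Lemmas~\ref{lem:prices} and~\ref{lem:demand} then give
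\[
p\in P,\qquad kT\le n,\qquad\|Z(p)\|\le n/m_0 .
\]
Take $D$ from Lemma~\ref{lem:seed}(b) and the numbers $a_i$ from Lemma~\ref{lem:block}. We apply Lemma~\ref{lem:balance} twice.

The first application, with $m=m_0$, shows that $T$ is small enough for income effects to be negligible. By \eqref{eq:basic}, \eqref{eq:premium} and Lemma~\ref{lem:balance}(a), the expected value of $a(D\cup S)$ under the lottery is at most
\begin{equation}\label{eq:first}
-c\,\frac{kT}{n}+\frac{2m_0+A}{n}\,CT\ \le\ -\frac Tn .
\end{equation}
So some coalition $D\cup S$, of size at most $\kappa$, has $a(D\cup S)\le-T/n$ and $\|z_{D\cup S}(p)\|\le n^{-2}$. It does not block $x$. By Lemma~\ref{lem:block}, $T/n\le Cn^{-4}$. It follows that $\|Z(p)\|\le C\sqrt{nT}\le1$, and that
\begin{equation}\label{eq:income}
\sum_i|a_i-t_i|\le CT^2\le T/n .
\end{equation}

Since $\|Z(p)\|\le1$, we may now apply Lemma~\ref{lem:balance} with $m=\min\{\kappa-k',\lfloor n/2\rfloor\}$. Let $\alpha=m/(n-|D|)\le2/3$. The expected value of $t(D\cup S)$ is at most
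\[
t(D)+\alpha\big(t(N)-t(D)\big)+\frac An\sum_i|t_i|\ \le\ -\frac{kT}{3n}+\frac{2AT}{n}\ \le\ -\frac{2T}{n}.
\]
By \eqref{eq:income}, some $S$ in the support again has $a(D\cup S)\le-T/n$. This coalition has size at most $\kappa$ and does not block. Lemmas~\ref{lem:block}, \ref{lem:balance}(b) and~\ref{lem:demand} give
\[
\frac Tn\le C\Big(n^{2C_{k'}}\tbinom nm^{-2/d}+n^{-3}T\Big).
\]
The last term can be absorbed into the left side, so $T\le n^C\binom nm^{-2/d}$. Finally, $m$ is within $k'$ of $\min\{\kappa,\lfloor n/2\rfloor\}$, and therefore $M_\kappa\le n^{k'+1}\binom nm$.
\end{proof}

\section{Distance to Equilibrium and Matching Lower Bounds}\label{sec:lower}

Proposition~\ref{prop:upper} and \eqref{eq:eps} already give the upper bound on $\ep_\kappa$. To complete the theorem we need two facts about equilibrium prices. Both follow from a volume argument of the kind used for Bulinskaya's lemma on random fields; see \cite{AW}.

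\subsection{Lemmas for Equilibrium Prices}

The first lemma says that a dispersed economy is regular, in a quantitative sense. Let $\eta\coloneqq n^{-d-3}$.

\begin{lemma}\label{lem:regular}
With high probability, for every $p\in P$ with $\|Z(p)\|\le\eta^2/n^3$, there is exactly one equilibrium price within distance $\eta/n^2$ of $p$. Its distance from $p$ is at most $2\|Z(p)\|/\eta$.
\end{lemma}

\begin{proof}
The first two derivatives of $Z$ are bounded by $Cn$ on $P'$. Suppose that some $p\in P$ and some unit direction $v$ satisfy $\|Z(p)\|\le\eta^2$ and $\|Z'(p)v\|\le\eta$. By Taylor's theorem, $\|Z\|\le C_3n\eta^2$ on the cylinder
\[
\{p+sv+v'\in\Delta:\ |s|\le\eta,\ v'\perp v,\ \|v'\|\le\eta^2\}\subseteq P',
\]
for a constant $C_3$. This cylinder has volume at least $c\eta^{2d-1}$. By \eqref{eq:smallball}, the expected volume of $\{\tilde p\in P':\|Z(\tilde p)\|\le C_3n\eta^2\}$ is at most $C(n\eta^2)^d$. By Markov's inequality, such $p$ and $v$ exist with probability at most $Cn^d\eta=Cn^{-3}$.

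Outside this event, every $p$ in the statement has $\|Z'(p)^{-1}\|\le1/\eta$. Consider the map $\tilde p\mapsto\tilde p-Z'(p)^{-1}Z(\tilde p)$ on the closed ball of radius $\eta/n^2$ around $p$. Its derivative has norm at most $C/n\le1/2$, and it moves $p$ by at most $\|Z(p)\|/\eta\le\eta/n^3$. It is therefore a contraction of the ball. Its unique fixed point lies within $2\|Z(p)\|/\eta$ of $p$.
\end{proof}

The second lemma says that no proper coalition is much closer to self-sufficiency than counting predicts.

\begin{lemma}\label{lem:unbalanced}
There is a constant $C_4\ge d+4$ such that the following holds with high probability. For every $\kappa$, every equilibrium price $p^*$ and every coalition $S\ne N$ with $|S|\le\kappa$,
\[
\|z_S(p^*)\|>n^{-C_4}M_\kappa^{-1/d}.
\]
\end{lemma}

\begin{proof}
Fix $\kappa$, and write $\delta$ for the right side. Since $z_{N\setminus S}(p^*)=-z_S(p^*)$, it suffices to consider coalitions with $|S|\le\min\{\kappa,n/2\}$. Fix one.

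If $\|z_S(p^*)\|\le\delta$ at an equilibrium price, then $\|z_S\|\le C\delta$ and $\|Z\|\le C\delta$ throughout the ball of radius $\delta/n$ around $p^*$. This ball has volume $c(\delta/n)^d$. At a fixed $p\in P'$, these two inequalities hold together with probability at most $C\delta^d\Pr[\|z_S(p)\|\le C\delta]$, by \eqref{eq:smallball} applied to $N\setminus S$. Markov's inequality for the volume shows that $S$ violates the lemma with probability at most
\[
Cn^d\sup_{p\in P'}\Pr\big[\|z_S(p)\|\le C\delta\big].
\]
By \eqref{eq:smallball}, the sum over $S$ is at most $Cn^d(M_\kappa\delta^d+n^{s_0}\delta^{d/s_0})$. This is at most $n^{-4}$ for large $C_4$. Now sum over $\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We work on the event that Propositions~\ref{prop:low} and~\ref{prop:upper} and Lemmas~\ref{lem:regular} and~\ref{lem:unbalanced} all hold. For large $n$ it has probability at least $1-n^{-2}$.

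\medskip\noindent{\bf Upper bounds.}
We claim that every individually rational allocation satisfies
\begin{equation}\label{eq:rho}
\rho(x)\le n^C\sqrt{T^*(x)} .
\end{equation}
Let $p$ minimize the deficit and write $T=T(p)$. If $T\le\eta^4/n^8$, then $p\in P$ and $\|Z(p)\|\le\eta^2/n^3$, by Lemmas~\ref{lem:prices} and~\ref{lem:demand}. Lemma~\ref{lem:regular} gives an equilibrium price $p^*$ with $\|p-p^*\|\le C\sqrt{nT}/\eta$. Hence
\[
\rho(x)\le\sum_i\|x_i-\xi_i(p)\|+Cn\|p-p^*\|\le n^C\sqrt T .
\]
If $T>\eta^4/n^8$, then \eqref{eq:rho} follows from the trivial bound $\rho(x)\le Cn$. Both upper bounds of the theorem now follow from Proposition~\ref{prop:upper}, \eqref{eq:eps} and \eqref{eq:rho}.

\medskip\noindent{\bf A non-Walrasian allocation in the $\kappa$-core.}
Fix $\kappa$ and an equilibrium price $p^*$. Let $\delta=n^{-C_4}M_\kappa^{-1/d}$ and $\lambda=\delta/n^2$, and choose $p\in P'$ with $\|p-p^*\|=\lambda$. We shall give each consumer almost the utility she would obtain at the wrong price $p$.

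The vector $v=\frac1n\sum_i(\xi_i(p)-\omega_i)$ satisfies $p\cdot v=0$ and $\|v\|\le C\lambda$. For a large constant $C_5$, put
\[
\sigma=C_5\lambda^2,\qquad\hat x_i=\xi_i(p,p\cdot\omega_i-\sigma),\qquad y_i=\xi_i(p)-v .
\]
Then $y_i$ costs $\sigma$ more than $\hat x_i$. For large $n$ we have $\sigma\le\lambda$, so $\|y_i-\hat x_i\|\le C\lambda$ with $C$ independent of $C_5$. By Lemma~\ref{lem:curv}(b), $y$ is an allocation with $u_i(y_i)\ge u_i(\hat x_i)$ for all $i$. Among all allocations satisfying these inequalities, let $x$ maximize the sum of utilities.

The grand coalition does not block $x$. Suppose that $S\ne N$, with $|S|\le\kappa$, blocks it using bundles $x_i'$. By Lemma~\ref{lem:curv}(a), the numbers $g_i'=p\cdot x_i'-p\cdot\omega_i+\sigma$ are nonnegative. They sum to $|S|\sigma$, so the same lemma gives
\[
\sum_{i\in S}\|x_i'-\hat x_i\|\le C\sum_{i\in S}\big(\sqrt{g_i'}+g_i'\big)\le C(n\sqrt\sigma+n\sigma)\le Cn\lambda .
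\]
Also $\|\hat x_i-\xi_i(p^*)\|\le C\lambda$ and $\sum_{i\in S}x_i'=\sum_{i\in S}\omega_i$. Hence $\|z_S(p^*)\|\le Cn\lambda<\delta$, contrary to Lemma~\ref{lem:unbalanced}. So $x$ is in the $\kappa$-core.

\medskip\noindent{\bf Lower bounds.}
Let $\tilde p$ be any equilibrium price. By Lemma~\ref{lem:regular}, either $\tilde p=p^*$ or $\|\tilde p-p^*\|>\eta/n^2\ge2\lambda$. In both cases $\|p-\tilde p\|\ge\lambda$.

Define $\theta\in\R^d$ by $p-(p_\ell/\tilde p_\ell)\tilde p=(\theta,0)$. Adding up coordinates gives $|1-p_\ell/\tilde p_\ell|\le\sqrt d\,\|\theta\|$, so $\lambda\le\|p-\tilde p\|\le(1+\sqrt d)\|\theta\|$. By the budget identity at $\tilde p$,
\[
b_i\coloneqq p\cdot\big(\xi_i(\tilde p)-\omega_i\big)=\theta\cdot z_i(\tilde p).
\]
These numbers sum to zero and are bounded by $C\|\theta\|$. Their mean square is at least $c\|\theta\|^2$, by Proposition~\ref{prop:low}(a). Their mean absolute value is thus at least $c\|\theta\|$, and some consumer has $b_i\le-c\lambda$.

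On the other hand, $u_i(x_i)\ge u_i(\hat x_i)$ implies $p\cdot(x_i-\omega_i)\ge-\sigma$. For this consumer,
\[
\|x_i-\xi_i(\tilde p)\|\ge p\cdot\big(x_i-\xi_i(\tilde p)\big)\ge c\lambda-\sigma\ge c\lambda/2 .
\]
Since $\tilde p$ was arbitrary, $\rho_\kappa\ge\rho(x)\ge n^{-C}M_\kappa^{-1/d}$. Finally, \eqref{eq:eps} and \eqref{eq:rho} give $\ep_\kappa\ge T^*(x)\ge n^{-C}\rho(x)^2\ge n^{-C}M_\kappa^{-2/d}$. \qed

\appendix

\section{Examples of Dispersed Economies}\label{app:example}

Assumption (A1) holds for the CES utilities $\sum_j\gamma_jx_j^{s}$, with $\gamma_j>0$ and $0<s<1$. It also holds for the Cobb--Douglas utilities $\prod_jx_j^{\gamma_j}$, with $\gamma_j>0$ and $\sum_j\gamma_j<1$. In both cases the parameters may range over any compact set of admissible values, and the endowments over any compact set of strictly positive bundles.

Noise in endowments alone is enough for (A2).

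\begin{proposition}\label{prop:example}
Assume \textup{(A1)}. Suppose that, conditional on her utility function, each consumer's endowment has a density $g$ with $\int|g(\omega+v)-g(\omega)|\,d\omega\le V\|v\|$ for all $v\in\R^\ell$, where $V$ is a common constant. Then \textup{(A2)} holds with $\beta=1$. This applies, in particular, to endowments that are uniform on balls of a fixed radius with arbitrary centers.
\end{proposition}

\begin{proof}
Fix the utility function, a price $p$ in a compact subset of $\Delta^\circ$, and $\theta\ne\zero$. Choose $v$ with $p\cdot v=0$ whose first $d$ coordinates are $\pi\theta/\|\theta\|^2$. Then $\|v\|\le C/\|\theta\|$. Adding $v$ to the endowment leaves income and demand unchanged, so it changes the sign of $e^{\ii\theta\cdot z_i(p)}$. A change of variables gives
\[
2\,\big|\E\,e^{\ii\theta\cdot z_i(p)}\big|\le\int|g(\omega)-g(\omega+v)|\,d\omega\le CV/\|\theta\| .
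\]
Now average over the utility function. For the last statement, the symmetric difference of a ball and its translate by $v$ has volume $O(\|v\|)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:curv}}\label{app:curv}

The bundle $\xi$ lies in a compact set of strictly positive bundles, and $\nabla u_\tau(\xi)=\mu p$ with $c\le\mu\le C$. By compactness and (A1), there is a constant $r_0>0$ such that the Hessian is bounded and uniformly negative definite within distance $r_0$ of $\xi$. For $\|y-\xi\|\le r_0$, Taylor's theorem gives
\[
-C\|y-\xi\|^2\le u_\tau(y)-u_\tau(\xi)-\mu g\le-c\|y-\xi\|^2 .
\]
This proves (b), and it proves (a) when $\|y-\xi\|\le r_0$.

Now let $\|y-\xi\|>r_0$ and $u_\tau(y)\ge u_\tau(\xi)$. The point at distance $r_0$ from $\xi$ on the segment to $y$ is at least as good as $\xi$, by concavity. Its cost exceeds $w$ by $r_0g/\|y-\xi\|$, which must therefore be at least $cr_0^2$. Hence $\|y-\xi\|\le Cg$. \qed

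\section{Proof of Proposition~\ref{prop:low}}\label{app:low}

In this appendix constants may also depend on $R'$.

\medskip\noindent{\bf The empirical characteristic function.}
On $P'\times\{\|\theta\|\le n^3\}$, the functions $e^{\ii\theta\cdot z_i(p)}$ and their expectations are $Cn^3$-Lipschitz. Apply Hoeffding's inequality at each point of an $n^{-4}$-net of this set, which has polynomial size. With high probability,
\[
\Big|\frac1n\sum_{i\in N}e^{\ii\theta\cdot z_i(p)}\Big|\le\Lambda(\theta)+n^{-1/3}\qquad\text{for all }p\in P',\ \|\theta\|\le n^3 .
\]
The rest of the proof is deterministic. Fix $p$ and $Q$, let $q=|Q|$, and define
\[
\bar z_i=z_i(p)-\frac{z_Q(p)}q,\qquad\varphi(\theta)=\frac1q\sum_{i\in Q}e^{\ii\theta\cdot\bar z_i},\qquad\Sigma=\frac1q\sum_{i\in Q}\bar z_i\bar z_i^{\top}.
\]
Removing at most $\sqrt n$ consumers changes the average above by at most $2/\sqrt n$. So
\begin{equation}\label{eq:phi1}
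|\varphi(\theta)|\le\Lambda(\theta)+2n^{-1/3}\qquad(\|\theta\|\le n^3).
\end{equation}
In particular, there is a constant $\theta_1\ge1$ such that $|\varphi|\le1/2$ for $\theta_1\le\|\theta\|\le n^3$.

The quantity $1-|\varphi(\theta)|^2$ is the average of $1-\cos(\theta\cdot(\bar z_i-\bar z_{i'}))$ over $i,i'\in Q$. Moreover, $1-\cos(\nu s)\le\nu^2(1-\cos s)$ for every positive integer $\nu$. Taking $\nu=\lceil\theta_1/\|\theta\|\rceil$ yields
\begin{equation}\label{eq:phi2}
1-|\varphi(\theta)|^2\ge c\min\{1,\|\theta\|^2\}\qquad(\|\theta\|\le n^3).
\end{equation}
Since $1-|\varphi(\theta)|^2\le\theta\cdot\Sigma\theta$, part (a) follows. The eigenvalues of $\Sigma$ are also at most $C$, because net trades are bounded.

\medskip\noindent{\bf Sampling without replacement.}
Let $\bar\chi(\theta)$ be the average of $e^{\ii\theta\cdot\bar z_S}$ over the $j$-element sets $S\subseteq Q$, and let $\bar y=y+(j/q)z_Q(p)$. Then $\chi(\theta)e^{\ii\theta\cdot y}=\bar\chi(\theta)e^{\ii\theta\cdot\bar y}$ and $\|\bar y\|\le R'$.

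Put $\gamma=j/q\le2/3$, and let $(X_i)_{i\in Q}$ be auxiliary independent Bernoulli variables with mean $\gamma$. For $\zeta=(\theta,\psi)\in\R^d\times[-\pi,\pi]$, define
\[
\Phi(\zeta)=\prod_{i\in Q}\E\exp\big(\ii(X_i-\gamma)(\theta\cdot\bar z_i+\psi)\big).
\]
Integration over $\psi$ selects the event $\sum_iX_i=j$. Since $\sum_i\bar z_i=\zero$,
\[
\bar\chi(\theta)=\frac1{2\pi\Pi}\int_{-\pi}^{\pi}\Phi(\theta,\psi)\,d\psi,\qquad\text{where }\ \Pi\coloneqq\Pr\Big[\sum_iX_i=j\Big].
\]
By Stirling's formula, $cj^{-1/2}\le\Pi\le Cj^{-1/2}$.

\medskip\noindent{\bf Small frequencies.}
For $|s|\le1$ we have $\log\E e^{\ii(X_i-\gamma)s}=-\frac12\gamma(1-\gamma)s^2+O(\gamma|s|^3)$. Let
\[
\Phi_0(\zeta)=\exp\big(-\tfrac12j(1-\gamma)(\theta\cdot\Sigma\theta+\psi^2)\big).
\]
By part (a), $e^{-Cj\|\zeta\|^2}\le\Phi_0(\zeta)\le e^{-cj\|\zeta\|^2}$. For a sufficiently small constant $\zeta_0\le1$, it follows that
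\begin{equation}\label{eq:gauss}
|\Phi(\zeta)-\Phi_0(\zeta)|\le Cj\|\zeta\|^3e^{-cj\|\zeta\|^2}\qquad(\|\zeta\|\le\zeta_0).
\end{equation}

\noindent{\bf Intermediate frequencies.}
We claim that the region $\|\zeta\|>\zeta_0$, $\|\theta\|\le n^3$ contributes $O(e^{-cj})$ to both $L$ and $\nabla L$. From $|1-\gamma+\gamma e^{\ii s}|^2=1-2\gamma(1-\gamma)(1-\cos s)$ we get
\[
|\Phi(\zeta)|\le\exp\Big(-\gamma(1-\gamma)\sum_{i\in Q}\big(1-\cos(\theta\cdot\bar z_i+\psi)\big)\Big).
\]
Choose a constant $\theta_0\le\zeta_0/2$ such that $|\theta\cdot\bar z_i|\le\zeta_0/4$ whenever $\|\theta\|\le\theta_0$. If $\|\theta\|\ge\theta_0$, the average of the cosines is at most $|\varphi(\theta)|\le1-c$, by \eqref{eq:phi2}. Otherwise $|\psi|\ge\zeta_0/2$, and every angle is at least $\zeta_0/4$ away from $2\pi\mathbb Z$. So $|\Phi|\le e^{-cj}$ throughout the region.

If $j>\sqrt n$, this proves the claim, since all other factors are polynomial in $n$. If $j\le\sqrt n$, it handles any bounded range of $\theta$, and we need a further estimate for large $\theta$.

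The number $\binom qj\bar\chi(\theta)$ is the coefficient of $w^j$ in $\prod_{i\in Q}(1+we^{\ii\theta\cdot\bar z_i})$. On the circle $|w|=r$, the AM--GM inequality bounds the modulus of this product by
\[
(1+2r|\varphi(\theta)|+r^2)^{q/2}\le\exp\big(qr|\varphi(\theta)|+qr^2/2\big).
\]
Let $s=\max\{|\varphi(\theta)|,\sqrt{j/q}\}$ and $r=j/(qs)$. The exponent is then at most $3j/2$. Cauchy's estimate and $\binom qj\ge(q/j)^j$ give $|\bar\chi(\theta)|\le(5s)^j$.

For $j\le\sqrt n$ and $\|\theta\|\le n^3$, inequality \eqref{eq:phi1} gives
\[
s\le\Lambda(\theta)+2n^{-1/4}\le B\|\theta\|^{-\beta}+2\|\theta\|^{-1/12}.
\]
Hence there are constants $\theta_2\ge2$ and $\beta'>0$ such that $|\bar\chi(\theta)|\le\|\theta\|^{-\beta'j}$ for $\theta_2\le\|\theta\|\le n^3$. If $j_0$ is large, the integral of $\|\theta\|^{1-\beta'j}$ over $\|\theta\|\ge\theta_2$ is $O(e^{-cj})$. This proves the claim.

\medskip\noindent{\bf The main term.}
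We have shown that
\[
L_{Q,j}(y)=\frac1{(2\pi)^{d+1}\Pi}\int_{\|\zeta\|\le\zeta_0}\hat f(\delta\theta)\,\Phi(\zeta)\,e^{\ii\theta\cdot\bar y}\,d\zeta+O(e^{-cj}),
\]
and that the same formula holds for $\nabla L_{Q,j}$ with an extra factor $\ii\theta$ in the integrand. For each fixed $s\ge0$,
\[
\frac1\Pi\int_{\R^{d+1}}\|\zeta\|^se^{-cj\|\zeta\|^2}\,d\zeta=O\big(j^{-(d+s)/2}\big).
\]
By \eqref{eq:gauss}, replacing $\Phi$ with $\Phi_0$ thus changes $L$ by $O(j^{-(d+1)/2})$, and changes $\nabla L$ by $O(j^{-d/2-1})$.

Both $\hat f$ and $\Phi_0$ are even in $\theta$. In the integral for $L$ we may therefore replace $e^{\ii\theta\cdot\bar y}$ with $\cos(\theta\cdot\bar y)$. Since $\hat f(\delta\theta)\cos(\theta\cdot\bar y)\ge1-C\|\theta\|^2$,
\[
L_{Q,j}(y)\ge cj^{-d/2}-Cj^{-(d+1)/2}\ge c'j^{-d/2}
\]
once $j_0$ is large. In the integral for $\nabla L$ we may replace $\ii\theta e^{\ii\theta\cdot\bar y}$ with $-\theta\sin(\theta\cdot\bar y)$, whose norm is at most $R'\|\theta\|^2$. Hence $\|\nabla L_{Q,j}(y)\|\le C'j^{-d/2-1}$, which completes the proof of (b). \qed

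\end{document}
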